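\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\bd}{\partial}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\usS}{\overline{\mathcal S}}
\newcommand{\usM}{\overline{\mathcal M}}
\newcommand{\lsS}{\underline{\mathcal S}}
\newcommand{\lsM}{\underline{\mathcal M}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Minkowski measurability and surface area]{A short proof of the surface area criterion for Minkowski measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size of a bounded set in Euclidean space can be measured through the volume or through the surface area of its small parallel sets. Rataj and Winter proved that, for sets whose closure has volume zero, the two approaches agree: the Minkowski content is positive and finite exactly when the S-content is, and then they are equal. We give a short proof of this theorem. Moving points towards their nearest points in the set shows that the normalized surface area is monotone in the radius, and the coarea formula turns this into a single inequality from which the theorem is read off. Kneser functions, Steiner formulas and the rectifiability of parallel boundaries are not needed. The same inequality yields the results on two-sided bounds and on general gauge functions.
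\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A\subset\R^d$ is nonempty and bounded, $d\ge1$, and $d_A(x)$ is the Euclidean distance from $x$ to $A$. We are concerned with the parallel sets $A_r:=\{x\in\R^d: d_A(x)\le r\}$ and with their volume and surface area,
\[
V_A(r):=\Ha^d(A_r),\qquad S_A(r):=\Ha^{d-1}(\bd A_r),
\]
where $\Ha^k$ is the $k$-dimensional Hausdorff measure. Thus $V_A(0)$ is the volume of the closure $\overline A$.

Given $D\in[0,d)$, put $s:=d-D$ and $\kappa_s:=\pi^{s/2}/\Gamma(1+\frac s2)$. The \emph{lower Minkowski content} and the \emph{lower S-content} of $A$ in dimension $D$ are
\[
\lsM^D(A):=\liminf_{r\to0}\frac{V_A(r)}{\kappa_s r^s}
\quad\text{and}\quad
\lsS^D(A):=\liminf_{r\to0}\frac{S_A(r)}{s\kappa_s r^{s-1}}.
\]
The upper contents $\usM^D(A)$ and $\usS^D(A)$ are the corresponding upper limits, and we write $\sM^D(A)$ and $\sS^D(A)$ for the limits when they exist. One calls $A$ \emph{Minkowski measurable} if $\sM^D(A)\in(0,\infty)$, and \emph{S-measurable} if $\sS^D(A)\in(0,\infty)$. The critical exponents at which the contents drop from $\infty$ to $0$ are the dimensions $\dim_M A$ and $\dim_S A$.

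The S-content goes back to Rataj and Winter \cite{RW10}, who showed that for $V_A(0)=0$ its existence implies that of the Minkowski content. Honzl and Rataj \cite{HR12} proved a converse for $D\le d-1$. The complete result is the following.

\begin{Theorem}[Rataj and Winter {\cite[Theorems 2.2 and 2.4]{RW13}}]\label{thm:main}
Let $A\subset\R^d$ be nonempty and bounded, and let $D\in[0,d)$.
\begin{enumerate}
\item[(a)] One has $0<\lsM^D(A)\le\usM^D(A)<\infty$ if and only if $V_A(0)=0$ and $0<\lsS^D(A)\le\usS^D(A)<\infty$. Either condition implies $\dim_MA=\dim_SA=D$.
\item[(b)] For $M\in(0,\infty)$, one has $\sM^D(A)=M$ if and only if $V_A(0)=0$ and $\sS^D(A)=M$.
\end{enumerate}
\end{Theorem}

The condition $V_A(0)=0$ is left implicit in the arXiv version of \cite{RW13}, whose numbering we follow. It is assumed in the result of \cite{RW10} that is invoked there, and it cannot be dropped: the unit ball $B$ has $\sS^{d-1}(B)=d\kappa_d/2$ but $\sM^{d-1}(B)=\infty$. Sets of positive volume are treated in Remark~\ref{rem:volume}.

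The proof in \cite{RW13} works with the one-sided derivatives of $V_A$. Their existence and monotonicity properties come from an inequality of Kneser \cite{Kneser} and from Stach\'o's theory of the functions satisfying it \cite{Stacho}. The passage to the surface area then requires the estimates
\begin{equation}\label{eq:old}
(V_A)'_+(r)\le S_A(r)\le (V_A)'_-(r)\qquad\text{for every } r>0.
\end{equation}
The first of these rests on the Steiner formula for closed sets of Hug, Last and Weil \cite{HLW04}. The second combines Stach\'o's formula for the $(d-1)$-dimensional Minkowski content of a parallel boundary, the rectifiability of that boundary \cite[Proposition~2.3]{RW10}, and Federer's theorem on the Minkowski content of rectifiable sets \cite[3.2.39]{F69}. Later work on these contents, such as the localization in \cite{W19} and the anisotropic theory in \cite{Frys}, is also based on Kneser functions.

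In this note we prove Theorem~\ref{thm:main} without any of these results. We show directly that $S_A(r)/r^{d-1}$ is non-increasing, and we never differentiate $V_A$. The only tools are Rademacher's theorem and the coarea formula.

The individual ideas have predecessors. Moving points along segments to their nearest points is Kneser's device \cite{Kneser}, which he applied to the volume of shells. The closest earlier argument is due to T\'oth \cite[Section~3]{Toth}. In a study of oscillation functions, he obtained the distance estimate \eqref{eq:expand} below from a differential inequality, deduced the resulting bound for Hausdorff measures, and combined it with the coarea formula. The monotonicity of $S_A(r)/r^{d-1}$ can also be derived from \cite{Stacho} and \eqref{eq:old}; for anisotropic perimeters see \cite[Corollary~5.5]{CLV21}. Our final step is the classical proof of the monotone density theorem \cite[Theorem~1.7.2]{BGT}, and increments over intervals $[r,\lambda r]$ are used in \cite{RW13} as well. What we add is the observation that Kneser's map sends the topological boundary of one parallel set into that of another. This controls $S_A(r)$ itself at every radius, so that the theory behind \eqref{eq:old} can be bypassed.

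Section~\ref{sec:area} contains the geometric part of the argument, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:gauge}, powers of $r$ are replaced by general gauge functions.

\section{Surface area of parallel sets}\label{sec:area}

For each $x\in\R^d$ choose a point $p(x)\in\overline A$ with $|x-p(x)|=d_A(x)$. The choice is arbitrary and need not be measurable. For $u\in[0,1]$, the point $x_u:=ux+(1-u)p(x)$ satisfies
\begin{equation}\label{eq:segment}
d_A(x_u)=u\,d_A(x),
\end{equation}
because $u\,d_A(x)=d_A(x)-|x-x_u|\le d_A(x_u)\le|x_u-p(x)|=u\,d_A(x)$. We also need the well-known inequality
\begin{equation}\label{eq:monotone}
\langle x-y,\,p(x)-p(y)\rangle\ge0,
\end{equation}
which is obtained by expanding
\[
|x-p(x)|^2+|y-p(y)|^2\le|x-p(y)|^2+|y-p(x)|^2.
\]

\begin{Proposition}\label{prop:mono}
The function $r\mapsto S_A(r)/r^{d-1}$ is non-increasing on $(0,\infty)$.
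\end{Proposition}

\begin{proof}
Let $r>0$ and $0<\lambda<1$, and define $T(x):=x_\lambda$ for $x\in\bd A_r$. Since $d_A(x)=r$, equation \eqref{eq:segment} shows that $x_\lambda\in A_{\lambda r}$, while $x_u\notin A_{\lambda r}$ for $\lambda<u\le1$. Hence $T$ maps $\bd A_r$ into $\bd A_{\lambda r}$. By \eqref{eq:monotone}, we have $\langle x-y,T(x)-T(y)\rangle\ge\lambda|x-y|^2$, and therefore
\begin{equation}\label{eq:expand}
|T(x)-T(y)|\ge\lambda|x-y|.
\end{equation}
So $T$ is injective, and its inverse is a $\lambda^{-1}$-Lipschitz map from a subset of $\bd A_{\lambda r}$ onto $\bd A_r$. Such a map increases the outer measure $\Ha^{d-1}$ by a factor of at most $\lambda^{1-d}$. Thus $S_A(r)\le\lambda^{1-d}S_A(\lambda r)$.
\end{proof}

Recall that a Lipschitz function $f:\R^d\to\R$ is differentiable almost everywhere (Rademacher's theorem) and that
\[
\int_E|\nabla f|\,dx=\int_{\R}\Ha^{d-1}(E\cap\{f=t\})\,dt
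\]
for every measurable $E\subset\R^d$ (the coarea formula); see \cite[Sections 3.1.2 and 3.4.2]{EG}.

\begin{Proposition}\label{prop:tangent}
For every $r>0$, the number $S_A(r)$ is finite and
\begin{equation}\label{eq:integral}
V_A(r)-V_A(0)=\int_0^rS_A(t)\,dt.
\end{equation}
Moreover, for all $r>0$ and $\lambda>0$,
\begin{equation}\label{eq:key}
V_A(\lambda r)-V_A(r)\le\frac{\lambda^d-1}{d}\,r\,S_A(r).
\end{equation}
\end{Proposition}

\begin{proof}
The function $d_A$ is $1$-Lipschitz, and by \eqref{eq:segment} it decreases at unit rate along the segment from $x$ to $p(x)$. Hence $|\nabla d_A|=1$ almost everywhere outside $\overline A$, and the coarea formula for $E=\{0<d_A\le r\}$ gives
\[
V_A(r)-V_A(0)=\int_0^r\Ha^{d-1}(\{d_A=t\})\,dt.
\]
The level set $\{d_A=t\}$ contains $\bd A_t$. If it contains any other point, that point is interior to $A_t$, and so $t$ is the supremum of $d_A$ over some ball with rational centre and radius. This happens for only countably many $t$, which proves \eqref{eq:integral}. The integral being finite, Proposition~\ref{prop:mono} shows that $S_A$ is finite everywhere.

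By the same proposition, $S_A(t)\le(t/r)^{d-1}S_A(r)$ for $t\ge r$, and the opposite inequality holds for $t\le r$. For $\lambda\ge1$ and for $\lambda<1$ alike, it follows that
\[
\int_r^{\lambda r}S_A(t)\,dt\le\frac{S_A(r)}{r^{d-1}}\int_r^{\lambda r}t^{d-1}\,dt,
\]
and this is \eqref{eq:key}.
\end{proof}

\section{Two-sided bounds and measurability}\label{sec:main}

Fix $D\in[0,d)$ and $s=d-D$, and write $\lsM,\usM,\lsS,\usS$ for the four $D$-dimensional contents of $A$. Integration bounds the Minkowski contents by the S-contents, as in \cite{RW10}, and \eqref{eq:key} gives bounds in the other direction.

\begin{Proposition}\label{prop:chain}
\emph{(i)} If $V_A(0)=0$, then $\lsS\le\lsM\le\usM\le\usS$.

\emph{(ii)} If $\usM<\infty$, then $\Phi(a)\le\lsS\le\usS\le\Phi(b)$ whenever $0<b<1<a$, where
\[
\Phi(\lambda):=\frac ds\cdot\frac{\lambda^s\lsM-\usM}{\lambda^d-1}.
\]
\end{Proposition}

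\begin{proof}
(i) If $S_A(t)\ge c\,s\kappa_st^{s-1}$ for some constant $c$ and all small $t$, then \eqref{eq:integral} gives $V_A(r)\ge c\,\kappa_sr^s$ for all small $r$. The same is true with both inequalities reversed.

(ii) Fix $\lambda\neq1$ and divide \eqref{eq:key} by $\kappa_sr^s$:
\[
\lambda^s\,\frac{V_A(\lambda r)}{\kappa_s(\lambda r)^s}-\frac{V_A(r)}{\kappa_sr^s}
\le\frac sd\,(\lambda^d-1)\,\frac{S_A(r)}{s\kappa_sr^{s-1}}.
\]
As $r\to0$, the lower limit of the left side is at least $\lambda^s\lsM-\usM$. The lower limit of the right side is $\frac sd(\lambda^d-1)\lsS$ if $\lambda>1$, and $\frac sd(\lambda^d-1)\usS$ if $\lambda<1$. Dividing by $\frac sd(\lambda^d-1)$, which is negative in the second case, we obtain both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (a) and (b), the ``if'' part follows from Proposition~\ref{prop:chain}(i). For the ``only if'' parts, note that $\usM<\infty$ forces $V_A(0)=0$, and apply Proposition~\ref{prop:chain}(ii).

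In (a), we get $\usS\le\Phi(\frac12)<\infty$, and $\lsS\ge\Phi(a)>0$ as soon as $a^s>\usM/\lsM$. The dimensions then equal $D$ by their definition. In (b), we have $\lsM=\usM=M$, so that
\[
\Phi(\lambda)=M\cdot\frac ds\cdot\frac{\lambda^s-1}{\lambda^d-1}\longrightarrow M\qquad\text{as }\lambda\to1.
\]
Hence $\lsS=\usS=M$.
\end{proof}

\begin{Remark}\label{rem:volume}
Inequality \eqref{eq:key} involves only differences of volumes. Consequently, if $V_A(r)$ is replaced by $V_A(r)-V_A(0)$ in the definition of the Minkowski contents, the proof above gives Theorem~\ref{thm:main} for every nonempty bounded set, with the condition $V_A(0)=0$ deleted. Letting $b\to0$ in Proposition~\ref{prop:chain}(ii) also recovers the estimate $\usS\le\frac{d}{d-D}\usM$ of \cite{RW10}.
\end{Remark}

\begin{Remark}
The ``only if'' parts are formulated in \cite[Propositions 2.1 and 2.3]{RW13} for an arbitrary Kneser function $f$ of order $d$, that is, a continuous function with $f(\lambda b)-f(\lambda a)\le\lambda^d(f(b)-f(a))$ for $0<a\le b$ and $\lambda\ge1$. These versions follow in the same way. By \cite[Theorem~1]{Stacho}, $f$ is a primitive of $t^{d-1}\alpha(t)$ for some non-increasing $\alpha$. Hence \eqref{eq:key} holds with $f$ in place of $V_A$ and either $f'_+$ or $f'_-$ in place of $S_A$, and nothing else was used to prove Proposition~\ref{prop:chain}(ii).
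\end{Remark}

\section{General gauge functions}\label{sec:gauge}

For a function $h$ that is positive near $0$, let $\lsM(h;A)$ and $\usM(h;A)$ be the lower and upper limits of $V_A(r)/h(r)$ as $r\to0$. Define $\lsS(h;A)$ and $\usS(h;A)$ likewise from $S_A(r)/h(r)$, and omit the bars when the limits exist.

Suppose that $\usM(h;A)<\infty$, let $\lambda\ne1$, and let $c$ be a real number with $0\le c\le\liminf_{r\to0}h(\lambda r)/h(r)$. Dividing \eqref{eq:key} by $h(r)$ and taking lower limits as before, we find
\begin{equation}\label{eq:gauge}
c\,\lsM(h;A)-\usM(h;A)\le\frac{\lambda^d-1}{d}\cdot
\begin{cases}
\lsS(r^{-1}h;A)&\text{if }\lambda>1,\\
\usS(r^{-1}h;A)&\text{if }\lambda<1.
\end{cases}
\end{equation}
This gives Theorems 3.4 and 3.7 of \cite{RW13}, the second of them without the monotonicity assumption made there.

\begin{Theorem}
Let $h(r)=r^sg(r)$, where $s>0$ and $g$ is positive and non-decreasing. If $0<\lsM(h;A)\le\usM(h;A)<\infty$, then
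\[
0<\lsS(r^{-1}h;A)\le\usS(r^{-1}h;A)<\infty.
\]
The same holds with $h'$ in place of $r^{-1}h$ when $g$ is differentiable and $rg'(r)/g(r)$ is bounded near $0$.
\end{Theorem}

\begin{proof}
For the lower bound, use \eqref{eq:gauge} with a large $\lambda$ and $c=\lambda^s$. For the upper bound, use it with $\lambda=\frac12$ and $c=0$. Under the additional assumptions, $rh'(r)/h(r)=s+rg'(r)/g(r)$ lies between two positive constants near $0$.
\end{proof}

\begin{Theorem}
Let $h$ be positive and differentiable, with $rh'(r)/h(r)\to s\in(0,\infty)$ as $r\to0$, and let $M\in(0,\infty)$. Then $\sM(h;A)=M$ if and only if $V_A(0)=0$ and $\sS(h';A)=M$.
\end{Theorem}

\begin{proof}
The derivative of $u\mapsto\log h(e^u)$ tends to $s$ as $u\to-\infty$. By the mean value theorem, $h(r)\to0$ and $h(\lambda r)/h(r)\to\lambda^s$ for every $\lambda>0$.

If $\sM(h;A)=M$, then $V_A(0)=0$. Using \eqref{eq:gauge} with $c=\lambda^s$ and letting $\lambda\to1$ from either side, we obtain $\sS(r^{-1}h;A)=sM$, which means that $\sS(h';A)=M$.

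For the converse, note that $h'$ is positive and locally bounded on some interval $(0,r_0)$, so that $h(r)=\int_0^rh'(t)\,dt$ there. If $V_A(0)=0$ and $S_A(t)/h'(t)\to M$, then \eqref{eq:integral} yields $V_A(r)/h(r)\to M$.
\end{proof}

\end{document}
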